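\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\title{Sharp Exponents for the Elekes-Szab\'o Problem on Double Covers\\ and Vojta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming Vojta's conjecture, we bound the number of points of an $N\times N$ grid of rationals at which a polynomial $p(x,y)$ is a square. For non-degenerate $p$ of degree at most two in each variable, the bound is $N^{3/2+\eps}$, $N^{5/4+\eps}$ or $N^{1+\eps}$, according to the bidegree. Each of the three exponents is best possible.

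As an application we determine the exponent in the Erd\H{o}s-Szemer\'edi problem on sums and products along a graph: for every finite $G\subset\Q\times\Q$, the number of sums or the number of products along $G$ is $\gg|G|^{4/5-\eps}$. This matches a construction of Alon, Ruzsa and Solymosi. We also show that any finite $P\subset\Q^2$ determines $\gg|P|^{1-\eps}$ distances from one of any two distinct rational points. In both problems the best previous exponent was $3/5$, also conditional.
\end{abstract}

\section{Introduction}

A polynomial in three variables should vanish at few points of a large Cartesian product, unless a group law forces it to do otherwise. Elekes and Szab\'o \cite{ES} made this precise, and the problem of finding the right exponent carries their names. For a non-degenerate real polynomial $F$ and real sets of size $N$, Raz, Sharir and de Zeeuw \cite{RSZ} bounded $|Z(F)\cap(A\times B\times C)|$ by $O(N^{11/6})$. Solymosi and Zahl \cite{SZ} lowered the exponent to $12/7$.

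We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$ for a constant $C$. Subscripts record the parameters on which $C$ may depend. A \emph{square} is the square of a rational number.

Over $\Q$ there is a further obstruction. If $F=q(x,y,z)^2-p(x,y)$, then a rational zero of $F$ is a point at which $p$ is a square. This leads to the quantity
\[
S_p(A,B):=|\{(a,b)\in A\times B: p(a,b)\text{ is a square}\}|.
\]
Makhul, Roche-Newton, Stevens and Warren \cite{MRSW} estimated it using the Uniformity Conjecture of \cite{CHM}. Under mild conditions on the roots of $p$, they obtained the exponent $9/5$ when $\deg_yp=1$ and $5/3$ when $\deg_yp=2$. They deduced bounds for distances, for intersections of circles, and for sum-product problems. The aim of this paper is to find the true exponents in these problems, assuming a stronger conjecture.

\subsection{Vojta's Conjecture and Sums and Products along Graphs}

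All heights are absolute and logarithmic. For an algebraic point $P$ of a variety over a number field $k$, put $d(P)=[k(P):\Q]^{-1}\log|\operatorname{disc}k(P)|$. We use \cite[Conjecture 2.1]{Vojta} with empty divisor.

\begin{conjecture}[Vojta]\label{conj}
Let $X$ be a smooth projective variety over a number field $k$, let $h$ be an ample height on $X$, and let $e\ge1$ and $\eps>0$. Outside a proper closed subset of $X$, all algebraic points $P$ with $[k(P):k]\le e$ satisfy
\[
h_{\omega_X}(P)\le d(P)+\eps h(P)+O(1).
\]
\end{conjecture}

This implies the Bombieri-Lang conjecture, and hence the Uniformity Conjecture. A proof of Vojta's conjecture was recently announced in \cite{OAI}. We have not checked that work, and we keep Conjecture \ref{conj} as a hypothesis.

For a set of pairs $G\subset A\times B$, let
\[
A+_GB=\{a+b:(a,b)\in G\},\qquad A\cdot_GB=\{ab:(a,b)\in G\}.
\]
Trivially one of these sets has size $\gg|G|^{1/2}$, and over $\mathbb R$ nothing more is true. Erd\H{o}s and Szemer\'edi \cite{ErSz} asked what happens over the integers. Assuming uniformity, Alon, Angel, Benjamini and Lubetzky \cite{AABL} obtained the exponent $4/7$ for matchings, and Shkredov and Solymosi \cite{ShS} obtained $3/5$ for all $G$. In the other direction, Alon, Ruzsa and Solymosi \cite[Theorem 3]{ARS} constructed graphs on the integers with only $|G|^{4/5+o(1)}$ sums and products. The gap between $3/5$ and $4/5$ is noted in \cite{ARS2}, and \cite{MRSW} lists the correct bound as an open question.

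The exponent $3/5$ comes from forbidding a complete bipartite subgraph. Such an argument cannot close the gap, since a graph with $N^{5/4}$ edges need not even contain a four-cycle. We work with trees instead.

\section{Main Results}

\subsection{An Elekes-Szab\'o type theorem}

Any non-zero $p\in\Q[x,y]$ can be written as
\[
p(x,y)=r(x,y)^2f(x)g(y)\,p^\circ(x,y),
\]
where $fgp^\circ$ is squarefree and $p^\circ$ has no non-constant factor in one variable. Let $m=\deg_xp^\circ$ and $n=\deg_yp^\circ$. If $p^\circ$ is constant we call $p$ \emph{degenerate}. In that case $S_p(A,B)$ can equal $|A||B|$, as the example $p=xy$ shows. Otherwise $m,n\ge1$.

\begin{definition}
A non-degenerate $p$ is \emph{admissible} if the closure of the curve $p^\circ=0$ in $\PP^1(\mathbb C)\times\PP^1(\mathbb C)$ meets each horizontal or vertical line with multiplicity at most two at every point.
\end{definition}

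The condition holds automatically when $m,n\le2$. Our main result is the following.

\begin{theorem}\label{main}
Assume Conjecture \ref{conj}. Let $p\in\Q[x,y]$ be admissible, let $A,B\subset\Q$ be finite, and let $N=\max\{|A|,|B|\}$. For every $\eps>0$:
\begin{enumerate}
\item[(i)] if $m,n\ge2$, then $S_p(A,B)\ll_{p,\eps}N^{1+\eps}$;
\item[(ii)] if $m\ge2$ and $n=1$, then $S_p(A,B)\ll_{p,\eps}N^\eps\left(|A||B|^{1/4}+|A|^{1/2}|B|^{3/4}+|B|\right)$;
\item[(iii)] if $m=n=1$, then $S_p(A,B)\ll_{p,\eps}N^\eps\left(|A||B|^{1/2}+|A|^{1/2}|B|\right)$.
\end{enumerate}
\end{theorem}

In the balanced case the exponents are $1$, $5/4$ and $3/2$, and none can be lowered. For (i), take $x^2+y^2$ on the multiples of $3$ and of $4$. For (ii), take $x^2-4y$ on the sums and products in the construction of \cite{ARS}. For (iii), take $x+y$ on $\{1,\dots,N\}^2$. The implied constants are not effective.

Now let $F=q(x,y,z)^2-p(x,y)$ with $q\in\Q[x,y,z]$, and let $L_F$ be the number of $(a,b)\in A\times B$ with $F(a,b,z)\equiv0$. For every finite $C\subset\Q$,
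\[
|Z(F)\cap(A\times B\times C)|\le\deg(F)\,S_p(A,B)+L_F|C|.
\]
Theorem \ref{main} therefore gives the same three exponents in the Elekes-Szab\'o problem for these double covers of the plane.

\subsection{Applications: Discrete Geometry}

Write $D(p_i,P)$ for the set of distances from a point $p_i$ to the points of $P$.

\begin{corollary}\label{dist}
Assume Conjecture \ref{conj}. For every finite $P\subset\Q^2$ and all distinct $p_1,p_2\in\Q^2$,
\[
\max\{|D(p_1,P)|,|D(p_2,P)|\}\gg_\eps|P|^{1-\eps}.
\]
\end{corollary}

The exponent in \cite{MRSW} is $3/5$. For real points the correct exponent is $1/2$.

\begin{corollary}\label{circles}
Assume Conjecture \ref{conj}. Let $\cC_1,\cC_2$ be families of at most $N$ concentric circles, with distinct rational centres. Then $O_\eps(N^{1+\eps})$ rational points lie on a circle of each family.

Let $\cC_3$ be a third concentric family, of any size. Suppose that the three centres are rational and not collinear, and that all squared radii are rational. Then $O_\eps(N^{1+\eps})$ triples in $\cC_1\times\cC_2\times\cC_3$ have a common point.
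\end{corollary}

Both bounds are optimal up to $\eps$, and they replace the bound $O(N^{5/3})$ of \cite{MRSW}.

\subsection{Applications: Arithmetic Combinatorics}

\begin{corollary}\label{sp}
Assume Conjecture \ref{conj}. For all finite $A,B\subset\Q$ and all $G\subset A\times B$,
\[
|A+_GB|+|A\cdot_GB|\gg_\eps|G|^{4/5-\eps}.
\]
\end{corollary}

By \cite{ARS}, the exponent $4/5$ is best possible, even for integers. When sums are replaced by shifted products the answer is different.

\begin{corollary}\label{shift}
Assume Conjecture \ref{conj}. For all finite $A,B\subset\Q$, all $G\subset A\times B$ and all $\alpha,\beta\in\Q\setminus\{0\}$,
\[
|A\cdot_GB|+|(A+\alpha)\cdot_G(B+\beta)|\gg_\eps|G|^{1-\eps}.
\]
\end{corollary}

The previous exponent was again $3/5$ \cite{MRSW}. Finally, for a set $A$ let $AP_3(A)$ be its number of three term arithmetic progressions, and let $\mathsf E(A)$ be the number of solutions of $a+b=c+d$ in $A$.

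\begin{corollary}\label{squares}
Assume Conjecture \ref{conj}. Every finite set $A$ of squares satisfies
\[
AP_3(A)\ll_\eps|A|^{1+\eps},\qquad \mathsf E(A)\ll_\eps|A|^{2+\eps}.
\]
\end{corollary}

The first bound improves the exponent $5/3$ of \cite{MRSW}. The second was conjectured by Chang \cite{Chang}.

\section{Proof of Theorem \ref{main}}

We argue by contradiction. We take a densest counterexample and map a tree into it at random. The values at the leaves then say almost nothing about the value at the centre (Section \ref{s:graph}). The trees with given leaves are rational points of a variety, on which the central value is a ratio of two canonical forms (Section \ref{s:tree}). Vojta's conjecture says, roughly, that such a ratio can be described by numbers of much smaller height than are needed to describe the whole tree (Section \ref{s:height}). However, a description of the centre spreads along the edges to the whole tree (Section \ref{s:end}).

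Several ideas are borrowed. Fibre powers and positivity of direct images are used as in Caporaso, Harris and Mazur \cite{CHM} and Abramovich \cite{Abr}. Many copies of a tree on fixed leaves appear in Bukh and Conlon \cite{BC}. The decay of information along a tree is a theme of \cite{EKPS}. The function $\delta$ below is a probabilistic form of Hrushovski's coarse dimension \cite{Hru}, applied to the Elekes-Szab\'o problem in \cite{BB}. Our notion of control is modelled on internality in model theory.

\subsection{Preliminaries}

Fix a non-principal ultrafilter on $\mathbb N$, and let $\K$ be the ultrapower of $\Q$. An element of $\overline\K$ is represented by a sequence of algebraic numbers of bounded degree, so it has a hyperreal height. The height of a tuple $z$ is $h(z)=h(1:z)$. In this section constants are standard real numbers, and $X=o(Y)$ means that $X/Y$ is infinitesimal.

Let $X$ be a projective variety over a number field. Call $P\in X(\overline\K)$ \emph{generic} if it lies on no proper subvariety defined over $\overline\Q$. At a generic point, the height attached to an effective divisor is at least $-O(1)$. Hence the height attached to a pseudo-effective divisor is at least $-o(h(P))-O(1)$. Conjecture \ref{conj} gives
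\begin{equation}\label{vojta}
h_{\omega_X}(P)\le d(P)+o(h(P))+O(1).
\end{equation}
Passing to a resolution shows that \eqref{vojta} also holds if $X$ has canonical Gorenstein singularities.

Our probability spaces are ultraproducts of finite ones, with the Loeb measure. Events and random variables are internal, and Fubini's theorem holds \cite{Keisler}. A random point is \emph{diffuse} on an irreducible $\K$-variety $W$ if it lies in $W(\K)$, and each proper closed subset of $W$ has probability zero. Such a $W$ is geometrically integral. Independent copies of a diffuse point are diffuse on a power of $W$, so they are almost surely generic over any given countable field of definition.

Given a random tuple and an event of positive probability, we can always condition on a smaller such event so that the tuple becomes diffuse on some variety. To see this, take an irreducible variety of least dimension that has positive probability within the event.

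A set may be, for instance, a huge translate of a set of small numbers. The following notion ignores fixed parameters of this kind.

\begin{definition}
Let $t\ge1$ be a random hyperreal. A random tuple $u$ over $\K$ is \emph{controlled by $t$} if every event of positive probability contains an event of positive probability on which
\[
u=\Phi(z),\qquad h(z)\le Ct.
\]
Here $z$ is a random tuple over $\K$, while $C$ is a constant and $\Phi$ is a fixed tuple of rational functions with coefficients in $\K$.
\end{definition}

Equivalently, countably many such events cover the space up to a null set. The property depends only on the joint law of $u$ and $t$. It is preserved by concatenating finitely many tuples. For a diffuse point on $W$ we use affine coordinates on any birational model; the choice does not matter.

We need three known results.
\begin{enumerate}
\item[(A)] \emph{Weak semistable reduction} (\cite[Theorem 0.3 and Section 6]{AK}; for fibre powers see also \cite[Section 2]{VZ}). Take a surjective morphism of projective varieties over $\overline\Q$ with geometrically integral generic fibre. After a generically finite base change and a modification of the total space, it becomes a flat morphism $\pi:\cW\to Y$ of projective varieties with $Y$ smooth. Moreover, all fibre powers of $\cW$ over $Y$ are normal, with rational Gorenstein, hence canonical, singularities.
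\item[(B)] \emph{Weak positivity} (\cite{Vie}, \cite[Theorem 1.1]{Fujino}). If $(\cW,D)$ is log canonical and $k(K_\cW+D)$ is Cartier, then $\pi_*\cO(k(K_{\cW/Y}+D))$ is weakly positive. In particular, if it is non-zero, its determinant is pseudo-effective.
\item[(C)] For points $b$ of bounded degree on a fixed projective variety, $d(b)\ll h(b)+1$ \cite{Sil}.
\end{enumerate}

\subsection{A consequence of Vojta's conjecture}\label{s:height}

Let $W$ be a smooth projective geometrically integral variety over $\K$, and let $\psi:W\to\PP^e$ be a morphism. For integers $k\ge1$ and $a\ge0$ put
\[
V=H^0\big(W,(\omega_W\otimes\psi^*\cO(a))^{k}\big),
\]
and suppose that $\rho=\dim V\ge2$. Write $[P_1,\dots,P_\rho]$ for the determinant of a basis of $V$ evaluated at $\rho$ points. Given $\rho+2$ points for which no such determinant vanishes, their \emph{cross-ratio} is
\[
\frac{[Q,P_1,P_3]\,[Q,P_2,P_4]}{[Q,P_1,P_4]\,[Q,P_2,P_3]},\qquad Q=(P_5,\dots,P_{\rho+2}).
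\]
Let $H(P_1,\dots,P_{\rho+2})$ be $1$ plus the sum of the heights of the cross-ratios, over all orderings of the points.

A \emph{frame} $\cF$ is a tuple of $\rho+1$ points of $W(\K)$ with no vanishing determinant. Put $t_\cF(P)=H(\cF,P)$. Choose the basis of $V$ that sends $\cF$ to the standard frame of $\PP^{\rho-1}$. The affine coordinates of the image of $P$ are then cross-ratios of $(\cF,P)$. So, for diffuse $P$,
\begin{equation}\label{frame}
\text{rational functions of ratios of elements of $V$, evaluated at $P$, are controlled by $t_\cF(P)$.}
\end{equation}

\begin{proposition}\label{prop}
Let $P$ be diffuse on $W$. There is a frame $\cF$ for which at least one of the following fails:
\begin{enumerate}
\item[(a)] $P$ is controlled by $t_\cF(P)$;
\item[(b)] $h(\psi(P))=o(t_\cF(P))$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) and (b) hold for every frame.

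\emph{Step 1: a tuple controlled by its own cross-ratios.} Take $2\rho+3$ independent copies of $P$. By symmetry, with positive probability the last $\rho+2$ of them maximise $H$ among all $(\rho+2)$-subsets. By Fubini's theorem we can fix the first $\rho+1$ to be a frame $\cF$ and keep this probability positive. We obtain an event of positive probability on which the remaining tuple $\mathbf P=(P_1,\dots,P_{\rho+2})$ satisfies $t_\cF(P_i)\le H(\mathbf P)$ for all $i$. By (a) and (b), after conditioning on a smaller event we have, almost surely,
\begin{equation}\label{block}
\mathbf P=\Phi(z),\qquad h(z)\le C_0H(\mathbf P),\qquad h(\psi(P_i))=o(H(\mathbf P)).
\end{equation}

Append to $z$ all cross-ratios of $\mathbf P$ and affine coordinates of the points $\psi(P_i)$. This only increases $C_0$. Condition again so that $z$ is diffuse on a variety $Z$. Since $\mathbf P$ is diffuse, $\Phi:Z\dashrightarrow W^{\rho+2}$ is dominant. The identities which express the appended coordinates in terms of $\Phi(z)$ hold on all of $Z$.

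\emph{Step 2: a model.} Choose a degree in which the ideal of $Z$ is generated, and consider the polynomials of at most that degree vanishing on $Z$. Let $\nu$ be the codimension of this space, and let $\kappa$ be its tuple of affine Pl\"ucker coordinates. Then $Z$ is defined over $K_0=\Q(\kappa)$. The same space is cut out by vanishing at any $\nu$ independent generic points $z_j$ of $Z$. For any such points, therefore,
\begin{equation}\label{plucker}
h(\kappa)\le C_1\sum_{j=1}^\nu h(z_j)+O(1).
\end{equation}

Let $K\supset K_0$ be a finitely generated subfield of $\K$ over which $W$, $\psi$ and $\Phi$ are defined. Spread out $W$ and $\psi$, and apply (A). This gives $\pi:\cW\to Y$ over a number field, such that the function field $K'$ of $Y$ is finite over $K$, the generic fibre is birational to $W_{K'}$, and $\psi$ is a morphism on $\cW$. Put
\[
\cL=(\omega_{\cW/Y}\otimes\psi^*\cO(a))^k,\qquad \cD=\det\pi_*\cL .
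\]
As the singularities are canonical, the generic fibre of $\pi_*\cL$ is the $K'$-form of $V$. Apply (B) with $kD$ a general member of $|\psi^*\cO(ak)|$. It shows that $\cD$ is pseudo-effective. Fix a transcendence basis of $K'$ over $K_0$.

\emph{Step 3: lowering the height of the parameters.} Let $s\ge\nu$ be a large standard integer. The constants $C_i$ will not depend on $s$. Choose $z_1,\dots,z_s\in Z(\K)$ which satisfy \eqref{block} and are jointly generic over $K$. Put
\[
H_j=H(\Phi(z_j)),\qquad M=H_1+\dots+H_s.
\]
Each $H_j$ is infinite, because some cross-ratio is non-constant on $W^{\rho+2}$ and so takes a transcendental value. Applying \eqref{plucker} to the $\nu$ points with smallest $H_j$ gives $h(\kappa)\le C_2M/s$.

Uncountably many elements of $\K$ have height at most $M/s$. Send the chosen transcendence basis to such elements, algebraically independent over $K_0(z_1,\dots,z_s)$. This extends to an embedding $\sigma:K'\to\overline\K$ which is the identity on $K_0$, and $\sigma$ defines a generic point $b$ of $Y$. Each coordinate of $b$ satisfies a fixed polynomial equation in $\kappa$ and the image of the basis. Together with (C), this gives
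\begin{equation}\label{base}
h(b)+d(b)\le C_3M/s.
\end{equation}

Since $Z$ is geometrically integral and defined over $K_0$, the tuple $(z_1,\dots,z_s)$ is still generic over $\sigma(K')$. Let $\Phi^\sigma$ be obtained by applying $\sigma$ to the coefficients of $\Phi$, and write $\Phi^\sigma(z_j)=(Q_{j,1},\dots,Q_{j,\rho+2})$. The $Q_{j,i}$ form a generic point of the $s(\rho+2)$-th fibre power of $\cW$ over $Y$. This point lies above $b$, is rational over the field of $b$, and has height $O(M)$. The cross-ratios of each tuple $\Phi^\sigma(z_j)$, and the points $\psi(Q_{j,i})$, are given by coordinates of $z_j$. They are therefore the same as before $\sigma$ was applied.

\emph{Step 4: two inequalities.} On a fibre power of $\cW$, let $\cL_i$ be the pullback of $\cL$ from the $i$-th factor. The determinant formed from a set $J$ of $\rho$ factors is a section of $\bigotimes_{i\in J}\cL_i\otimes\cD^{-1}$. This is clear where $\pi_*\cL$ is locally free. The rest has codimension at least two by flatness, so the section extends by normality.

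A cross-ratio is thus a quotient of two sections of $\bigotimes_i\cL_i^{e_i}\otimes\cD^{-2}$, where $\sum e_i=2\rho$. Its height at a generic point is at most the height attached to this bundle, up to $O(1)$. Summing over all orderings,
\[
H_j\le(\rho+2)!\left(\frac{2\rho}{\rho+2}\sum_ih_\cL(Q_{j,i})-2h_\cD(b)\right)+O(1).
\]
Now $h_\cD(b)\ge-o(M)$, and $h(\psi(Q_{j,i}))=o(M)$ by \eqref{block}. Summing over $j$ gives
\[
M\le C_4\sum_{j,i}h_{\omega_{\cW/Y}}(Q_{j,i})+o(M).
\]
On the other hand, the canonical bundle of the fibre power is the tensor product of $\omega_Y$ with the pullbacks of $\omega_{\cW/Y}$. Hence \eqref{vojta} and \eqref{base} give
\[
\sum_{j,i}h_{\omega_{\cW/Y}}(Q_{j,i})\le d(b)-h_{\omega_Y}(b)+o(M)\le C_5M/s+o(M).
\]
These inequalities contradict each other when $s>C_4C_5$.
\end{proof}

\begin{lemma}\label{spread}
Let $\xi$ be a random tuple controlled by $t$. Suppose that $(\xi,u)$ lies on a fixed affine $\K$-variety. Suppose also that the fibre of this variety over $\xi$ is almost surely either finite or a geometrically integral curve of geometric genus at least two. Then $u$ is controlled by $t$.
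\end{lemma}

\begin{proof}
Start with an event of positive probability. Condition on a smaller one so that $\xi=\Phi(z)$ with $h(z)\le Ct$, and so that $P=(z,u)$ is diffuse on some variety. If this variety is a point, there is nothing to prove. Otherwise, let $W$ be a smooth projective model of it on which $z$ extends to a morphism $\psi$.

The components of the generic fibre of $\psi$ are points or curves of genus at least two. Hence $\omega_W\otimes\psi^*\cO(a)$ is big for large $a$, and we can choose $k$ so that $V$ defines a birational map. By \eqref{frame}, condition (a) holds for every frame. So (b) fails for some frame $\cF$. On an event of positive probability we then have $t_\cF(P)\le C'h(z)\le CC't$, and on this event $P$ is controlled by $t$.
\end{proof}

\subsection{Canonical forms on a tree}\label{s:tree}

Since $p$ has $O_p(N)$ zeros in $A\times B$, we may assume from now on that $p=fgp^\circ$.

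For an even integer $\ell\ge2$ we define a tree $T$ whose vertices alternate between type $x$ and type $y$. Put $(n_u,f_u)=(m,f)$ if $u$ has type $x$, and $(n_u,f_u)=(n,g)$ if $u$ has type $y$. The centre $v$ has type $y$ and has six children. The leaves are the vertices at depth $\ell$. Every other vertex $u$ has one child if $n_u\ge2$, and two children if $n_u=1$.

We use the same letter for a vertex and for a variable attached to it, and write $R$ for the tuple of leaves. Put
\[
\Delta=\prod_{\text{edges }(x,y)}p^\circ(x,y)\prod_{u\text{ of odd valency}}f_u(u).
\]
This is the product of $p$ over all edges, divided by a square. For fixed $R$, let $X_R$ be the variety $w^2=\Delta$ in $w$ and the non-leaf variables.

\begin{lemma}\label{forms}
Suppose that the entries of $R$ are algebraically independent over $\Q$. Then $\Omega=w^{-1}\bigwedge_u du$ and $v\Omega$ are regular on a smooth projective model of $X_R$. Here $u$ runs over the non-leaf vertices.
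\end{lemma}

\begin{proof}
A rational top form on a smooth projective complex variety is regular if and only if it is square integrable. Regularity is unaffected by field extension. So it suffices to show that, for almost every complex $R$, the function $(1+|v|^2)|\Delta|^{-1}$ is integrable in the non-leaf variables.

Let $\mu$ be the Fubini-Study measure on $\PP^1(\mathbb C)$, and let $\|\cdot\|$ denote Fubini-Study norms of forms. For $u\ne v$ with parent $u^-$, we define a binary form $Q_u$ in $u$ whose coefficients depend on $u^-$. If $n_u\ge2$, it is the bihomogenisation of $p^\circ$ on the edge $u^-u$. If $n_u=1$, it is this form multiplied by $F_u$, the homogenisation of $f_u$ in degree $\max\{1,\deg f_u\}$.

When we pass to $\mu$ and $\|p^\circ\|$, a non-leaf vertex $u$ of valency $j$ contributes the factor $(1+|u|^2)^{2-jn_u/2}$. For $j=2$ this is at most $1$. For $j=3$ it equals $(1+|u|^2)^{1/2}\le|f_u|/\|F_u\|$. At the centre it is at most $(1+|v|^2)^{-1}$. By Fubini's theorem, it is therefore enough to prove that
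\begin{equation}\label{integral}
\int\prod_{u\ne v}\|Q_u\|^{-1}\prod_{u\in T}d\mu(u)<\infty,
\end{equation}
where we now integrate over the leaves as well.

For every $u^-\in\PP^1(\mathbb C)$, the form $Q_u$ is non-zero and has no triple root. For $n_u\ge2$ this is admissibility. For $n_u=1$ it holds because $F_u$ is squarefree and the other factor is linear. The discriminant of $Q_u$ does not vanish identically in $u^-$, since $p^\circ$ is squarefree and has no factor in one variable.

By compactness, no three roots of $Q_u$ are ever close together. Let $\eta$ be the least distance between two roots, so that $\|\operatorname{disc}Q_u\|\ll\eta^2$. For $1<\theta<2$ we obtain, uniformly in $u^-$,
\[
\int\|Q_u\|^{-\theta}\,d\mu(u)\ll_\theta\eta^{2-2\theta}\ll\|\operatorname{disc}Q_u\|^{1-\theta}.
\]
Let $\Lambda$ be the algebra of functions lying in $L^j(\mu)$ for every finite $j$. Apply H\"older's inequality with $\theta$ close to $1$. It shows that, for $\chi\in\Lambda$, the function $u^-\mapsto\int\chi(u)\|Q_u\|^{-1}d\mu(u)$ again lies in $\Lambda$. Integrating one vertex at a time, from the leaves to the centre, proves \eqref{integral}.
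\end{proof}

Our trees need not be Zariski dense in $X_R$, so we must also treat subvarieties.

\begin{lemma}\label{restrict}
Let the entries of $R$ be algebraically independent elements of $\K$. Let $W_0\subset X_R$ be a geometrically integral $\K$-subvariety that lies in no proper subvariety defined over $\Q(R)$. If $W$ is a smooth projective model of $W_0$, then $v$ is a ratio of two elements of $H^0(W,\omega_W)$.
\end{lemma}

\begin{proof}
Put $k_0=\Q(R)$, and let $K\supset k_0$ be a finitely generated field of definition. By hypothesis $k_0(X_R)$ embeds in $K(W)$, and together with $K$ it generates $K(W)$. So $K(W)$ has a transcendence basis over $k_0(X_R)$ consisting of elements of $K$. Let $k_1$ be the field that this basis generates over $k_0$. Then $K(W)$ is a finite extension of $k_1(X_R)$.

It follows that $\Omega$ and $v\Omega$ pull back to non-zero regular top forms on any smooth projective $k_1$-model of $K(W)$. Choose this model with a morphism to a smooth projective $k_1$-model of $K$. The generic fibre is birational to $W$, and its canonical bundle is the restriction of that of the total space. Restricting the two forms to it proves the lemma.
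\end{proof}

\subsection{A densest counterexample}\label{s:graph}

In cases (i), (ii) and (iii) respectively, define $\varphi(\alpha,\beta)$ to be
\[
\max\{\alpha,\beta\},\qquad
\max\{\alpha+\tfrac\beta4,\ \tfrac\alpha2+\tfrac{3\beta}4,\ \beta\},\qquad
\max\{\alpha+\tfrac\beta2,\ \tfrac\alpha2+\beta\}.
\]
Write $\varphi_1,\varphi_2,\dots$ for the linear forms in the maximum, in the order shown. Let
\[
\lambda=\limsup_{|A|+|B|\to\infty}\frac{\log S_p(A,B)}{\varphi(\log|A|,\log|B|)}\le2.
\]
Theorem \ref{main} says that $\lambda\le1$, so suppose that $\lambda>1$.

Take the ultraproduct of a sequence of pairs $(A,B)$ attaining $\lambda$. Let $N$ be the size of the larger set, and let $G$ be the graph of pairs at which $p$ is a square. Split each side into $O(\log N)$ classes according to the dyadic size of the degree, and keep only the pair of classes spanning most edges. Let the new $A$, $B$ and $G$ have sizes $N^{\alpha+o(1)}$, $N^{\beta+o(1)}$ and $N^{\gamma+o(1)}$. The value of $\gamma$ has not changed. By the monotonicity of $\varphi$ and the definition of $\lambda$, we have
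\[
\gamma=\lambda\varphi(\alpha,\beta)>0,\qquad c:=\gamma-\max\{\alpha,\beta\}>0.
\]
Degrees are at most $N^{\gamma-\alpha+o(1)}$ in $A$, and at most $N^{\gamma-\beta+o(1)}$ in $B$.

Map $T$ into $G$ at random. Choose $v\in B$ with probability proportional to its degree, and choose each child independently and uniformly among the neighbours of its parent. Each edge of $T$ is then uniformly distributed on $G$. Given the value of a vertex, the branches at that vertex are independent.

For random tuples $X,U$, let $\delta(X\mid U)$ be the standard part of $-\log_N\Pr(X\mid U)$, evaluated at the sample. This is a random real number, and all statements about it are meant almost surely. It is non-negative and obeys the chain rule. Also
\[
\delta(X\mid U,U')\le\delta(X\mid U),
\]
by Markov's inequality, since the ratio $\Pr(X\mid U)/\Pr(X\mid U,U')$ has mean at most $1$. Equality holds if $X$ and $U'$ are independent given $U$. Thus
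\[
I(X;U'\mid U):=\delta(X\mid U)-\delta(X\mid U,U')
\]
obeys the usual rules for mutual information.

For an edge $(x,y)$ of $T$, the degree bounds give $\delta(x)=\alpha$, $\delta(y)=\beta$ and $\delta(x,y)=\gamma$. Hence $\delta(u\mid u')\ge c$ for adjacent $u,u'$. In particular, each vertex almost surely avoids any finite set of bounded size determined by the vertices chosen before it. So the values of the vertices are almost surely algebraically independent over $\Q$.

The extremality of $G$ enters through the inequality
\begin{equation}\label{extremal}
\delta(x,y\mid U)\le\lambda\varphi\big(\delta(x\mid U),\delta(y\mid U)\big),
\end{equation}
valid for every $U$. To prove it, fix positive rationals $\alpha',\beta',\eps$ and a value of $U$. At most $N^{\alpha'}$ values of $x$ have conditional probability at least $N^{-\alpha'}$, and likewise for $y$ and $\beta'$. By the definition of $\lambda$, these values span at most $N^{\lambda\varphi(\alpha',\beta')+\eps}$ edges. Among these edges, those of conditional probability below $N^{-\lambda\varphi(\alpha',\beta')-2\eps}$ have infinitesimal total probability. This proves \eqref{extremal}.

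\begin{lemma}\label{decay}
If $U$ consists of descendants of $u$ at distance $j$ from $u$, then $I(u;U)\le C\lambda^{-j/2}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Consider an edge $(x,y)$ such that $U$ lies below its lower endpoint. Put $I_x=I(x;U)$ and $I_y=I(y;U)$. Let $I$ be the one of these that belongs to the lower endpoint, and let $J\le I$ be the other. Then $\delta(x,y\mid U)=\gamma-I$. Writing $\sigma_i=\varphi(\alpha,\beta)-\varphi_i(\alpha,\beta)\ge0$, we get from \eqref{extremal} that
\begin{equation}\label{step}
I/\lambda\ge\varphi(\alpha,\beta)-\varphi(\alpha-I_x,\beta-I_y)=\min_i\big(\sigma_i+\varphi_i(I_x,I_y)\big).
\end{equation}
In case (i) this gives $J\le I/\lambda$. In case (iii) it gives $J+I/2\le I/\lambda$, so $J\le I/(2\lambda)$.

In case (ii), consider an upward path $y,x,y'$, with informations $I_0\ge I_1\ge I_2$ about $U$. We claim that
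\begin{equation}\label{twostep}
I_2\le I_0/(2\lambda).
\end{equation}
We may assume $I_2>0$. Applying \eqref{step} to the two edges gives
\begin{align*}
I_0/\lambda&\ge\min\{\sigma_1+I_1+I_0/4,\ \ I_1/2+3I_0/4,\ \ I_0\},\\
I_1/\lambda&\ge\min\{I_1,\ \ I_1/2+3I_2/4,\ \ \sigma_3+I_2\}.
\end{align*}
In the first line the third term cannot be the minimum. If the second term is, then $I_1\le I_0/(2\lambda)$, and \eqref{twostep} follows. So we may assume that
\[
I_1\le I_0/\lambda-I_0/4-\sigma_1\le3I_0/(4\lambda).
\]
In the second line the first term cannot be the minimum. If the second term is, then $I_2\le2I_1/3\le I_0/(2\lambda)$. If the third term is, we use
\[
\sigma_1+\sigma_3\ge(2\varphi_2-\varphi_1-\varphi_3)(\alpha,\beta)=\beta/4\ge I_0/4.
\]
This gives $I_2\le I_1-\sigma_3\le I_0/\lambda-I_0/2\le I_0/(2\lambda)$, and proves \eqref{twostep}.

The branches below a vertex are independent given that vertex. So its information about $U$ is at most the sum of its informations about the parts of $U$ in these branches. In each case, the factor $2$ gained above pays for the vertices with two children. Moving two steps upwards from a vertex of type $y$ therefore divides the bound by at least $\lambda$, apart from a factor of at most $6$ at the centre. Since all these informations are at most $1$, and $\lambda\le2$, the lemma follows.
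\end{proof}

Fix $\ell$ so large that $C\ell\lambda^{-\ell/4}\le c/2$. Lemma \ref{decay} and the inequality $\beta\ge c$ give
\begin{equation}\label{centre}
\delta(v\mid R)\ge c/2.
\end{equation}
We also claim that, for every non-leaf vertex $u$,
\begin{equation}\label{small}
I(v;R\mid u)\le c/2.
\end{equation}
If $u$ has depth at least $\ell/2$, let $U$ be the set of vertices at depth $\ell/2$. Then $I(v;R\mid u)\le I(v;R,u)\le I(v;U)$, and Lemma \ref{decay} applies. Otherwise, let $\Pi$ be the path from $v$ to $u$. For $u'\in\Pi$, let $R_{u'}$ be the set of leaves whose nearest vertex on $\Pi$ is $u'$. Then
\[
I(v;R\mid u)\le I(\Pi;R)\le\sum_{u'\in\Pi}I(u';R_{u'})\le C\ell\lambda^{-\ell/4},
\]
which proves \eqref{small}.

For each non-leaf vertex $u$, of depth $k\ge1$ say, we now enlarge the probability space by a second path
\[
v=u_0,\ u_1,\ \dots,\ u_k=u
\]
in $G$. It is drawn from the law of the path in $T$ conditioned on its two ends, independently of everything else. It has the same law as the original path, and it is independent of $R$ given $(v,u)$. By the Markov property and \eqref{small}, for $0\le j<k$,
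\begin{equation}\label{back}
\delta(u_j\mid u_{j+1},R)\ge\delta(u_j\mid u_{j+1},u)-I(v;R\mid u)\ge c/2.
\end{equation}

\subsection{Completion of the proof}\label{s:end}

By Fubini's theorem we can fix a value of $R$ such that, conditionally on it, the following remain true almost surely: the inequalities \eqref{centre} and \eqref{back}, and the algebraic independence of the vertices of $T$ and of each second path. We condition on this value from now on.

The value of $\Delta$ is a square in $\K$, so the random tree gives a random point $\tau\in X_R(\K)$. Choose an event $E_0$ of positive probability on which $\tau$ is diffuse on a variety $W_0$, and let $W$ be a smooth projective model of $W_0$. Lemma \ref{restrict} applies, by algebraic independence. The function $v$ is non-constant on $W$, by \eqref{centre}. So $V=H^0(W,\omega_W)$ has dimension at least two, and $v$ is a ratio of two of its elements.

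We apply Proposition \ref{prop} to $\tau$, conditioned on $E_0$, with $\psi$ the map to $\PP^0$. Condition (b) is trivial. To reach a contradiction, we show that (a) holds for every frame $\cF$.

Put $t=t_\cF(\tau)$ on $E_0$, and $t=1+h(v)$ elsewhere. By \eqref{frame}, $v$ is controlled by $t$. Let $u$ be another non-leaf vertex, with second path $u_0,\dots,u_k$. We prove by induction on $j$ that $u_j$ is controlled by $t$.

Suppose that this holds for $u_j$, and let $E$ be any event of positive probability. Take six copies of the whole sample, conditionally independent given $u_{j+1}$. Denote their values of $u_j$ and $t$ by $u_j^{(i)}$ and $t^{(i)}$, and put $t^*=\max_it^{(i)}$. The tuple $\xi=(u_j^{(1)},\dots,u_j^{(6)})$ is controlled by $t^*$. By \eqref{back}, its entries are almost surely algebraically independent over $\Q$.

Each $u_j^{(i)}$ is adjacent to $u_{j+1}$ in $G$. Multiply the six corresponding values of $p$, and remove the factor $f_{u_{j+1}}(u_{j+1})^6$. We find that $u_{j+1}$ is the first coordinate $X$ of a $\K$-point on the curve
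\[
Y^2=\prod_{i=1}^6f_{u_j}\big(u_j^{(i)}\big)\,p^\circ\big(X,u_j^{(i)}\big),
\]
where the arguments of $p^\circ$ are exchanged if $u_{j+1}$ has type $y$. The right-hand side is squarefree in $X$ and has degree at least six. So the curve has genus at least two, and Lemma \ref{spread} shows that $u_{j+1}$ is controlled by $t^*$.

By Jensen's inequality, all six copies lie in $E$ with probability at least $\Pr(E)^6$. By symmetry, with positive probability this happens and also $t^*=t^{(1)}$. Looking only at the first copy, we obtain an event of positive probability inside $E$ on which $u_{j+1}=\Phi(z)$ and $h(z)\le Ct$, for some fixed $\Phi$ and $C$. This completes the induction.

Thus all non-leaf vertices are controlled by $t$. So is $w$, by the case of finite fibres in Lemma \ref{spread}. Hence $\tau$ is controlled by $t_\cF(\tau)$ on $E_0$, contradicting Proposition \ref{prop}. Therefore $\lambda\le1$, and Theorem \ref{main} is proved. \qed

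\section{Proofs of the applications to discrete geometry}

\begin{proof}[Proof of Corollary \ref{dist}]
Put $L=\|p_2-p_1\|^2$. For $z\in P$, let $x=\|z-p_1\|^2/L$ and $y=\|z-p_2\|^2/L$. These numbers are rational, and $x-y+1=2\langle z-p_1,p_2-p_1\rangle/L$. Hence
\[
4x-(x-y+1)^2=\big(2\det(z-p_1,\,p_2-p_1)/L\big)^2.
\]
The polynomial on the left is irreducible, has bidegree $(2,2)$, and does not depend on $p_1$ or $p_2$. Each pair $(x,y)$ arises from at most two points $z$. Theorem \ref{main}(i) now gives $|P|\ll_\eps\max_i|D(p_i,P)|^{1+\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circles}]
For the first statement, apply Corollary \ref{dist} to the set of rational intersection points. For the second, subtract the equations of three circles with a common point. This gives two independent linear equations over $\Q$, so the common point is rational. It determines the triple, and the first statement applies.
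\end{proof}

\section{Proofs of the applications to arithmetic combinatorics}

\subsection{Sums, products and shifts along graphs}

\begin{proof}[Proof of Corollary \ref{sp}]
For $(a,b)\in G$, put $x=a+b$ and $y=ab$. Then $x^2-4y=(a-b)^2$, and each pair $(x,y)$ arises from at most two edges. Theorem \ref{main}(ii), applied to $x^2-4y$, gives
\[
|G|\ll_\eps\big(|A+_GB|+|A\cdot_GB|\big)^{5/4+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{shift}]
After dilating $A$ and $B$, we may assume that $\alpha=\beta=1$. Put $x=ab$ and $y=(a+1)(b+1)$. Then $(y-x-1)^2-4x=(a-b)^2$, and each pair $(x,y)$ arises from at most two edges. The polynomial on the left is irreducible of bidegree $(2,2)$, so Theorem \ref{main}(i) applies.
\end{proof}

\subsection{Additive configurations in sets of squares}

\begin{proof}[Proof of Corollary \ref{squares}]
Let $A'$ be the set of non-negative square roots of the elements of $A$. If $x^2$ and $y^2$ are the end terms of a progression in $A$, then $(x^2+y^2)/2$ is a square. Theorem \ref{main}(i), applied on $A'\times A'$, gives the first bound.

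For $1\le j\le|A|$, let $B_j$ be the set of numbers with at least $j$ representations as a sum of two elements of $A$. Apply Theorem \ref{main}(ii) to $y-x^2$ on $A'\times B_j$. Since $|B_j|\le|A|^2$, we obtain
\[
j|B_j|\ll_\eps|A|^\eps\left(|A||B_j|^{1/4}+|A|^{1/2}|B_j|^{3/4}+|B_j|\right).
\]
Either $j\ll_\eps|A|^\eps$, in which case we use $j|B_j|\le|A|^2$, or
\[
|B_j|\ll_\eps|A|^{4\eps}\left((|A|/j)^{4/3}+|A|^2/j^4\right).
\]
In both cases $j^2|B_j|\ll_\eps|A|^{2+4\eps}$. Summing over powers of two $j$ gives the second bound.
\end{proof}

\end{document}
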